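# A short proof of the rate of convergence of nilpotent Cayley graphs to their asymptotic cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the rescaled word balls of a finitely generated nilpotent group of class $r$ converge to the unit ball of the asymptotic cone at Gromov–Hausdorff rate $O(n^{-1/r})$. This contains the main theorem of Breuillard and Le Donne and its sharpening by Gianella. The proof rounds a geodesic to a word one letter at a time, carrying the rounding error forward.

## 1. Introduction

Let $\Gamma$ be a torsion-free nilpotent group of class $r\ge1$, generated by a finite symmetric set $S$ containing the identity. Let $\rho_S$ be the word metric, so that $S^n$ is the ball of radius $n$. Pansu [Pa] proved that $(\Gamma,\frac1n\rho_S)$ converges to a Carnot group $(G_\infty,d)$, which we recall in §2. Let $B(t)$ be the closed $d$-ball of radius $t$ about the identity.

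**Theorem.** *There is a constant $C=C(\Gamma,S)$ such that, for all $n\ge1$,*
$$d_{GH}\big((S^n,\tfrac1n\rho_S),\,(B(1),d)\big)\le C\,n^{-1/r}.$$

**Previous results.** Answering a question of Gromov, Breuillard and Le Donne [BL] proved the bound $O(n^{-\alpha_r})$, with $\alpha_1=1$, $\alpha_2=\frac12$ and $\alpha_r=\frac{2}{3r}$ for $r>2$. They also showed that $\alpha_2$ is sharp. Since $\frac1r\ge\alpha_r$, the Theorem contains their bound for every $r$. Their proof uses:

- an auxiliary subFinsler metric on the Malcev completion, the Stoll metric;
- a comparison theorem for subFinsler metrics, based on a Gronwall lemma;
- a subdivision of geodesics at an intermediate scale;
- Stoll's theorem [St] that in class 2 the word metric and the Stoll metric differ by a bounded amount. This fails in higher class, as Bodart showed [Bo].

The exponent $1/r$ is due to Gianella [Gi], and it is the best general exponent that I know of. I have not been able to consult that thesis, and I rely on the accounts in [Ta, §1] and [Bo, §2]. According to [Bo], the thesis also develops an intermediate-scale approximation, by words with real exponents and $O(n^{r/(r+2)})$ syllables.

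Tashiro [Ta] obtained the rate $O(1/n)$ for non-singular groups of class 2. For subFinsler metrics on nilpotent Lie groups, where no discretization is needed, the rate $1/r$ is proved in [BL] and [LD] and refined in [LNT].

**What is new.** The contribution is the proof, not the exponent. It uses none of the four ingredients above, and it treats all classes, graded or not, at once. The difficult step, turning a continuous geodesic into a word, is reduced to the pigeonhole principle and a telescoping product (Lemma 2). Beyond the construction of the cone, we quote only the Baker–Campbell–Hausdorff (BCH) formula and the textbook facts that a Carnot metric is geodesic and satisfies the ball–box estimate. In particular, we assume neither Pansu's theorem nor Guivarc'h's estimate for word length [Gu].

The proof also shows that the dilated word balls converge at the exact rate $1/n$ in the Euclidean Hausdorff distance (§6). The corresponding upper bound is stated in [BL] for the Stoll metric. I have not seen it stated for word metrics.

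**Credit for ideas.** Comparing paths through their projections to the abelianization is Pansu's idea, and Lemma 1 is an algebraic counterpart of the Gronwall estimates in [Pa, BL]. Rounding with a carried error is familiar from the chairman assignment problem [Ti] and from first-order approximation results in control theory [SBD, Sa].

## 2. Setting

By Malcev's theorem, $\Gamma$ is a discrete cocompact subgroup of a simply connected nilpotent Lie group $G$ of class $r$ [Ra, Ch. II]. Let $\mathfrak g^{(i)}$ be the lower central series of its Lie algebra $\mathfrak g$. Choose subspaces with $\mathfrak g^{(i)}=V_i\oplus\mathfrak g^{(i+1)}$, so that $\mathfrak g=V_1\oplus\dots\oplus V_r$. Let $\pi_i$ be the projection to $V_i$, and put $\pi=\pi_1$.

For $x\in V_i$ and $y\in V_j$ we have $[x,y]\in\mathfrak g^{(i+j)}$. The *graded bracket* is the bilinear extension of $[x,y]_\infty=\pi_{i+j}[x,y]$, which is zero if $i+j>r$.

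Through the BCH formula, the two brackets define two polynomial group laws on the vector space $\mathfrak g$. These are the law $xy$ of $G$ and the law $x*y$ of $G_\infty$. For both laws the identity is $0$, the inverse of $x$ is $-x$, and $\pi$ is a homomorphism to $(V_1,+)$. We regard $\Gamma$ as a subset of $\mathfrak g$. The dilations $\delta_t=\sum_i t^i\pi_i$ are automorphisms of $*$.

Let $P$ be the convex hull of $\pi(S)$. It is the unit ball of a norm $\|\cdot\|_S$ on $V_1$. Pansu's metric is
$$d(x,y)=N((-x)*y),\qquad N(x)=\inf\Big\{\sum_k\|v_k\|_S:\ x=v_1*\dots*v_m,\ v_k\in V_1\Big\}.$$
Directly from the definition,
$$N(\delta_tx)=tN(x),\qquad tP\subset B(t),\qquad \pi(B(1))\subset P .$$

Fix a norm $|\cdot|$ on $\mathfrak g$ with $|x|=\sum_i|\pi_ix|$. We use two standard facts about Carnot groups [LD]: the metric $d$ is geodesic, and it satisfies the *ball–box estimate*
$$C^{-1}N(x)\le\sum_i|\pi_ix|^{1/i}\le C\,N(x)\qquad(x\in\mathfrak g).$$

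**Notation.** Constants may depend on $\Gamma$, $S$ and the choices above, but never on the integer $n\ge1$. Put
$$\theta=1-\frac1r,\qquad |x|_n=|\delta_{1/n}x|=\sum_i n^{-i}|\pi_ix| .$$
By the ball–box estimate $B(1)$ is bounded, so $|x|_n=O(1)$ for $x\in B(n)$. We write
$$x\approx y\qquad\text{if}\qquad |x|_n,\ |y|_n=O(1)\quad\text{and}\quad|x-y|_n=O(1/n).$$
Then
$$x\approx y\quad\Longrightarrow\quad d(x,y)=O(n^\theta).\tag{1}$$
Indeed, $u=\delta_{1/n}x$ and $v=\delta_{1/n}y$ are bounded and $|u-v|=O(1/n)$. Since $*$ is polynomial and $(-u)*u=0$, we get $|(-u)*v|=O(1/n)$. The ball–box estimate now gives $d(x,y)=n\,d(u,v)=O(n\cdot n^{-1/r})$.

## 3. Comparing the two products

**Lemma 1.** *Let $a_1,\dots,a_m,b_1,\dots,b_m\in\mathfrak g$, and put $w_k=|a_k|_n+n\,|a_k-b_k|_n$. If $\sum_kw_k\le A$, then*
$$a_1*\dots*a_m\approx b_1\cdots b_m,$$
*with constants that depend on $A$ but not on $m$ or $n$.*

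*Proof.* If $x\in V_i$ and $y\in V_j$, then $[x,y]_\infty\in V_{i+j}$ and $[x,y]-[x,y]_\infty\in\mathfrak g^{(i+j+1)}$. By bilinearity, for all $x,y\in\mathfrak g$,
$$\big|[x,y]_\infty\big|_n\le C|x|_n|y|_n,\qquad \big|[x,y]-[x,y]_\infty\big|_n\le \frac Cn|x|_n|y|_n.\tag{2}$$

For $I=(k_1,\dots,k_j)\in\{1,\dots,m\}^j$, put $b_I=[b_{k_1},[b_{k_2},\dots,b_{k_j}]]$. Define $a_I$ in the same way from the $a_k$ and the graded bracket, and put $w_I=w_{k_1}\cdots w_{k_j}$. The BCH formula in Dynkin's form reads
$$a_1*\dots*a_m=\sum_{1\le|I|\le r}c_I\,a_I,\qquad b_1\cdots b_m=\sum_{1\le|I|\le r}c_I\,b_I,$$
where $j\,c_I$ is the coefficient of $X_{k_1}\cdots X_{k_j}$ in the noncommutative power series $\log(e^{X_1}\cdots e^{X_m})$. Setting the variables not indexed by $I$ to zero does not change this coefficient. So $c_I$ is one of the finitely many numbers that occur for $m\le r$, and $c_I=O(1)$ uniformly in $m$.

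We claim that, for $|I|\le r$,
$$|a_I|_n,\ |b_I|_n=O(w_I),\qquad |a_I-b_I|_n=O(w_I/n).$$
For $|I|=1$ this follows from the definition of $w_k$. The inductive step follows from (2) and the identity
$$[b,b']-[a,a']_\infty=\big([b,b']-[b,b']_\infty\big)+[b-a,b']_\infty+[a,b'-a']_\infty .$$
Now sum over $I$, using $\sum_{|I|=j}w_I=(\sum_kw_k)^j\le A^j$. ∎

Taking $m=2$ and $a_k=b_k$ shows that $(-x)*y\approx x^{-1}y$ whenever $|x|_n,|y|_n=O(1)$. By (1) and the triangle inequality,
$$N(x^{-1}y)=d(x,y)+O(n^\theta)\qquad\text{if }\ |x|_n,|y|_n=O(1).\tag{3}$$

## 4. Rounding a geodesic to a word

**Lemma 2.**

*(a) For every $g\in S^n$ there is $x\in B(n)$ with $x\approx g$.*

*(b) For every $x\in B(n)$ there is $g\in S^n$ with $x\approx g$.*

*Proof.* We always have $|z|_n\le|z|/n$, and $|z|_n\le|z|/n^2$ if $\pi(z)=0$. Hence, in the notation of Lemma 1,
$$w_k=O(1/n)\qquad\text{if $a_k,b_k$ are bounded and }\pi(a_k)=\pi(b_k).\tag{4}$$

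(a) Write $g=s_1\cdots s_n$ with $s_k\in S$, and put $x=\pi(s_1)*\dots*\pi(s_n)\in B(n)$. By (4) and Lemma 1, $x\approx g$.

(b) Cut a geodesic from $0$ to $x$ into $n$ equal pieces. This gives $x=x_1*\dots*x_n$ with $x_k\in B(1)$, so that $\pi(x_k)\in P$. Let $q$ be the number of elements of $S$. Starting from $e_0=0$, we choose letters $s_k\in S$ and errors $e_k\in(q-1)P$ such that
$$e_{k-1}+\pi(x_k)=\pi(s_k)+e_k\qquad(1\le k\le n).\tag{5}$$
To do this, note that the left side lies in $(q-1)P+P=qP$. It therefore equals $\sum_{s\in S}\lambda_s\pi(s)$ with $\lambda_s\ge0$ and $\sum_s\lambda_s=q$. By the pigeonhole principle, some $\lambda_s$ is at least $1$. Take $s_k$ to be this $s$. Subtracting $\pi(s_k)$ leaves nonnegative coefficients with sum $q-1$, so $e_k\in(q-1)P$.

Now put
$$a_k=e_{k-1}*x_k*(-e_k),\quad b_k=s_k\quad(1\le k\le n),\qquad a_{n+1}=e_n,\quad b_{n+1}=0 .$$
For $k\le n$ we have $a_k\in B(2q-1)$, and $\pi(a_k)=\pi(b_k)$ by (5). Thus $w_k=O(1/n)$ by (4). Also $w_{n+1}=(1+n)|e_n|/n=O(1)$. So Lemma 1 applies. The product of the $a_k$ telescopes, and we obtain
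$$x=a_1*\dots*a_{n+1}\approx s_1\cdots s_n\in S^n.\qquad∎$$

## 5. Proof of the Theorem

Write $\ell(g)$ for the word length of $g\in\Gamma$. Lemma 2(b) gives a word that ends near a given element of $\Gamma$. Repeating the rounding lets us reach that element exactly.

**Lemma 3.** *If $g\in\Gamma\cap B(n)$, then $\ell(g)\le n+O(n^\theta)$.*

*Proof.* Let $f(n)$ be the maximum of $\ell$ on $\Gamma\cap B(n)$. This set is finite, because $\Gamma$ is a discrete subgroup and $B(n)$ is bounded.

Given $g\in\Gamma\cap B(n)$, Lemma 2(b) provides $h\in S^n$ with $h\approx g$. By (3) and (1), $N(h^{-1}g)\le Cn^\theta$. Since $\ell(g)\le n+\ell(h^{-1}g)$, we get
$$f(n)\le n+f(\lceil Cn^\theta\rceil).\tag{6}$$
As $\theta<1$, there is $n_0$ such that $\lceil Cn^\theta\rceil\le n/2$ for all $n>n_0$. Induction on $n$ then gives $f(n)\le 2n+f(n_0)$ for all $n$. Substituting this into the right side of (6) gives $f(n)\le n+O(n^\theta)$. ∎

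*Proof of the Theorem.* Let $g,h\in S^n$ be distinct, and put $\gamma=g^{-1}h$. Then $1\le\ell(\gamma)\le2n$. Lemma 2(a) and (1), with $\ell(\gamma)$ in place of $n$, give
$$N(\gamma)\le\ell(\gamma)+O(n^\theta).$$
In particular $N(\gamma)=O(n)$. Lemma 3, with $\lceil N(\gamma)\rceil$ in place of $n$, therefore gives
$$\ell(\gamma)\le N(\gamma)+O(n^\theta).$$
By Lemma 2(a) we have $|g|_n,|h|_n=O(1)$, so (3) gives $N(\gamma)=d(g,h)+O(n^\theta)$. Altogether,
$$|\rho_S(g,h)-d(g,h)|=O(n^\theta)\qquad(g,h\in S^n).$$
Hence $(S^n,\rho_S)$ and $(S^n,d)$ are at Gromov–Hausdorff distance $O(n^\theta)$.

By Lemma 2 and (1), the subsets $S^n$ and $B(n)$ of $(\mathfrak g,d)$ are at Hausdorff distance $O(n^\theta)$. Therefore
$$d_{GH}\big((S^n,\rho_S),(B(n),d)\big)=O(n^\theta).$$
Divide both metrics by $n$. Since $\delta_{1/n}$ is an isometry from $(B(n),\frac1nd)$ onto $(B(1),d)$, and $n^{\theta-1}=n^{-1/r}$, the Theorem follows. ∎

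## 6. Two complements

**Torsion.** The Theorem holds for every finitely generated nilpotent group $\Gamma$ of class $r$. The torsion elements form a finite normal subgroup $T$. The quotient map to $\Gamma/T$ sends word balls onto word balls and changes distances by at most $\max_T\ell$. Passing to $\Gamma/T$, which is torsion-free of class at most $r$, thus costs $O(1/n)$ after rescaling.

**The exact Euclidean rate.** For $\Gamma$ as in the Theorem, the Hausdorff distance between $\delta_{1/n}(S^n)$ and $B(1)$ in the norm $|\cdot|$ lies between $c/n$ and $C/n$, for constants $c,C>0$.

The upper bound is Lemma 2. For the lower bound, recall that $\pi(\Gamma)$ is a lattice in $V_1$ [Ra, Ch. II]. Choose $v\in P$ at distance $c>0$ from this lattice. Then $\delta_{1/n}v\in B(1)$, and every $g\in\Gamma$ satisfies
$$|\delta_{1/n}v-\delta_{1/n}g|\ge\frac{|v-\pi(g)|}{n}\ge \frac cn .$$
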